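# A short proof of the Hausdorff measure estimate for the $A$-obstacle problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Challal, Lyaghfouri and Rodrigues proved that the free boundary of the obstacle problem for the $A$-Laplacian has locally finite $(N-1)$-dimensional Hausdorff measure. We give a short proof. Its main step is one integration by parts against a truncation of the unit normal $\nabla u/|\nabla u|$. The proof uses no penalized or regularized problem and no preliminary second-order estimate up to the free boundary. It treats singular and degenerate operators together. It also removes the monotonicity assumption on $a(t)/t$ and allows a right-hand side of bounded variation.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, $N\ge2$. Let $a\in C([0,\infty))\cap C^1((0,\infty))$ be positive on $(0,\infty)$, with $a(0)=0$ and
$$
0<a_0\le \frac{t\,a'(t)}{a(t)}\le a_1\qquad(t>0).\tag{1}
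$$
We may assume $a_0\le1$. Put
$$
A(t)=\int_0^t a(s)\,ds,\qquad F(\xi)=a(|\xi|)\frac{\xi}{|\xi|},\quad F(0)=0,\qquad \Delta_Au=\operatorname{div}F(\nabla u).
$$
The choice $a(t)=t^{p-1}$, $1<p<\infty$, gives the $p$-Laplacian.

Given $f\in L^\infty(\Omega)$, a *solution of the obstacle problem* is a nonnegative function $u$ in the Orlicz–Sobolev space $W^{1,A}_{\rm loc}(\Omega)$ such that
$$
\int_\Omega \big(F(\nabla u)\cdot\nabla\varphi+f\varphi\big)\ge0\tag{2}
$$
for every compactly supported $\varphi\in W^{1,A}(\Omega)$ with $u+\varphi\ge0$. This includes the minimizer of $\int (A(|\nabla v|)+fv)$ among nonnegative functions with prescribed boundary values. Solutions are $C^1$ (see Section 3), and the *free boundary* is $\Gamma=\Omega\cap\partial\{u>0\}$.

**Theorem 1.** *Assume (1). Let $f\in BV_{\rm loc}(\Omega)$ satisfy $|f|\le\Lambda$ in $\Omega$ and $f\ge\lambda>0$ in an open set $\omega\subset\Omega$. Let $u$ solve the obstacle problem. If $x_0\in\Gamma$ and $B_{4r}(x_0)\subset\Omega$, then*
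$$
\mathcal H^{N-1}\big(\Gamma\cap\omega\cap B_r(x_0)\big)\le C\Big(r^{N-1}+|Df|\big(B_{2r}(x_0)\big)\Big),
$$
*where $C$ depends only on $N,a_0,a_1,\lambda,\Lambda$.*

The Morrey condition $\nabla f\in\mathcal M^N_{\rm loc}(\Omega)$ means that $f\in W^{1,1}_{\rm loc}(\Omega)$ and that $r^{1-N}\int_{B_r}|\nabla f|$ is bounded over the balls contained in any fixed compact subset of $\Omega$.

**Corollary 2.** *Suppose in addition that $\nabla f\in\mathcal M^N_{\rm loc}(\Omega)$. For every compact $K\subset\Omega$ there is a constant $C_K$ such that*
$$
\mathcal H^{N-1}\big(\Gamma\cap B_r(x_0)\big)\le C_K\,r^{N-1}\qquad\text{whenever } x_0\in\Gamma,\ B_r(x_0)\subset\omega\cap K .
$$

*Proof.* Let $r_0=\frac14\min\{1,\operatorname{dist}(K,\partial\Omega)\}$. For $r\le r_0$, apply Theorem 1 directly. For $r>r_0$, cover $\Gamma\cap K$ by finitely many balls of radius $r_0$ centred on it, and apply Theorem 1 in each. ∎

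Corollary 2 is the main theorem of Challal, Lyaghfouri and Rodrigues [6, Theorem 1.5], without their further hypothesis that $a(t)/t$ is monotone near $0$. Their theorem is also an interior estimate: its proof takes $\omega=B_1$, $x_0\in B_{1/2}$ and $r<1/4$. When $\omega\Subset\Omega$, Corollary 2 gives one constant for all balls in $\omega$ centred on $\Gamma$, including those that touch $\partial\omega$.

### Previous results

Brézis and Kinderlehrer [2] showed that the contact set has locally finite perimeter for nondegenerate operators. Caffarelli [3] bounded the Hausdorff measure of the whole free boundary for the Laplacian, and Lee and Shahgholian [10] did so for the $p$-Laplacian with $p>2$. The $A$-Laplacian, including the $p$-Laplacian with $1<p<2$, was treated in [6]. Later papers [5, 13, 14] adapt this method to other operators of $p$-growth, which we do not consider. We know of no simpler published proof of the theorem of [6].

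As in [3], the aim is to show that the part of $\{u>0\}$ where $a(|\nabla u|)<\delta$ has measure $O(\delta)$, and then to count balls. The proof in [6, Sections 5–6] reaches the measure bound in four steps.

1. Gradient growth is proved by compactness and a dyadic induction.
2. The constraint is penalized and the operator is regularized. Regularity and convergence of the approximate solutions are imported from another paper.
3. A weighted $L^2$ estimate for second derivatives is proved uniformly in the approximation, and then rescaled.
4. The differentiated equation is tested a second time, with truncations of the partial derivatives. Step 3 controls the cutoff error, and one passes to the limit.

Steps 3 and 4 are each carried out twice, according to whether $a(t)/t$ increases or decreases. Today one could replace Step 3 by the $W^{1,2}$ regularity theorem for $F(\nabla u)$ of Cianchi and Maz'ya [7] (see also [9]). That imports a substantial theorem and still leaves Step 4.

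### What is new

We replace Steps 2–4 by a single estimate, Proposition 3. Instead of truncating each partial derivative, we test with the vector field
$$
X=\zeta^2\,h\big(a(|\nabla u|)\big)\,\frac{\nabla u}{|\nabla u|},
$$
where $\zeta$ is a cutoff and $h$ is a truncation vanishing near $0$.

This field is supported where $\nabla u\neq0$. There the obstacle is inactive and the equation is locally uniformly elliptic, so we can work with $u$ itself. Moreover, a truncated partial derivative is constant above the truncation level, so it contributes no positive term there. The field $X$ still turns with the level sets of $u$. This produces a positive curvature term that absorbs the cutoff error, which makes Step 3 unnecessary. Step 1 is replaced by one rescaling.

Several ingredients are known. The counting argument is Caffarelli's [3], and the radial barrier is the usual one (see [4]). Test functions vanishing near the critical set were used by Damascelli and Sciunzi [8]. The splitting of second derivatives along level sets follows Sternberg and Zumbrun [12]. The elementary identity (7) also underlies [7, 9]. Our contribution is to combine them so that one estimate gives the $O(\delta)$ bound.

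Beyond textbook facts, we use only Lieberman's interior estimates for equations without an obstacle. Both are also used in [6].

**Theorem L** ([11]; see in particular Corollary 1.4 and Theorem 1.7 there). *Assume (1). Every weak solution $v\in W^{1,A}_{\rm loc}$ of $\Delta_Av=g$ with $|g|\le\Lambda$ is $C^1$. If the equation holds in $B_2$ and $a(1)=1$, then:*

- *if $v\ge0$, then $\sup_{B_{3/2}}v\le C\,(\inf_{B_{3/2}}v+1)$, with $C=C(N,a_0,a_1,\Lambda)$;*
- *$\|v\|_{C^{1,\gamma}(\overline B_1)}\le M$, where $\gamma\in(0,1)$ and $M$ depend only on $N,a_0,a_1,\Lambda$ and an upper bound for $\sup_{B_{3/2}}|v|$.*

A recent account of the gradient regularity is [1].

**Notation.** Throughout,
$$
V=F(\nabla u),\qquad \rho=|V|=a(|\nabla u|).
$$
For a vector field $Y$ we write $(DY)_{ij}=\partial_jY_i$. Matrices carry the Frobenius norm.

## 2. The main estimate

This section does not involve the obstacle.

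**Proposition 3.** *Let $u\in C^1(B_{2r})$ and $f\in L^\infty(B_{2r})\cap BV(B_{2r})$. Suppose that $\Delta_Au=f$ weakly in the open set $U=\{\nabla u\ne0\}$. Then, for every $\delta>0$,*
$$
\int_{B_r\cap\{0<\rho<\delta\}}f^2\le C(N,a_0)\,\delta\left(|Df|(B_{2r})+\frac1r\int_{B_{2r}}|f|+\frac1{r^2}\int_{B_{2r}}\rho\right).
$$

*Proof.* **Step 1: $u\in W^{2,2}_{\rm loc}(U)$.** This is the standard difference quotient argument. Near a point of $U$, the gradient $\nabla u$ takes values in a closed ball not containing $0$. On that ball the symmetric matrix $DF(\xi)$ is bounded and uniformly positive, since its eigenvalues are $a'(|\xi|)$ and $a(|\xi|)/|\xi|$. Hence, near the point, $w_\tau=(u(\cdot+\tau e_k)-u)/\tau$ solves a uniformly elliptic equation
$$
\operatorname{div}(M_\tau\nabla w_\tau)=\partial_kg_\tau,\qquad g_\tau=\int_0^1f(\cdot+\sigma\tau e_k)\,d\sigma ,
$$
where $M_\tau(x)$ is the average of $DF$ over the segment from $\nabla u(x)$ to $\nabla u(x+\tau e_k)$. Both $w_\tau$ and $g_\tau$ are bounded uniformly for small $\tau$. Caccioppoli's inequality therefore bounds $\nabla w_\tau$ locally in $L^2$, which proves the claim.

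**Step 2: pointwise inequalities.** In $U$ put
$$
t=|\nabla u|,\qquad \nu=\frac{\nabla u}{t},\qquad P=I-\nu\otimes\nu,\qquad \partial_\nu=\nu\cdot\nabla .
$$
By Step 1, $\rho$, $\nu$ and $V=\rho\nu$ belong to $W^{1,2}_{\rm loc}(U)$. The following computations hold a.e. in $U$.

We have $D\nu=t^{-1}PD^2u$ and $\kappa:=\partial_\nu\nu=t^{-1}P\nabla t$. Thus, at a given point, in an orthonormal basis whose last vector is $\nu$,
$$
D\nu=\begin{pmatrix}S&\kappa\\0&0\end{pmatrix}
$$
with $S$ a symmetric $(N-1)\times(N-1)$ matrix. In particular,
$$
|D\nu|^2=|S|^2+|\kappa|^2,\qquad \operatorname{tr}\big((D\nu)^2\big)=|S|^2 .
$$
Since $\nabla\rho=a'(t)\nabla t$, condition (1) gives
$$
\nabla\rho\cdot\kappa=t\,a'(t)\,|\kappa|^2\ge a_0\,\rho\,|\kappa|^2 .
$$
Differentiating $V=\rho\nu$ gives
$$
DV=\nu\otimes\nabla\rho+\rho\,D\nu,\qquad \partial_\nu V=(\partial_\nu\rho)\,\nu+\rho\,\kappa,\qquad f=\operatorname{div}V=\partial_\nu\rho+\rho\operatorname{tr}S .
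$$
Using $a_0\le1$ and $(\operatorname{tr}S)^2\le N|S|^2$, we obtain
$$
\operatorname{tr}(DV\,D\nu)=\nabla\rho\cdot\kappa+\rho|S|^2\ge a_0\,\rho\,|D\nu|^2,\tag{3}
$$
$$
\partial_\nu V\cdot\nabla\rho=(\partial_\nu\rho)^2+\rho\,\nabla\rho\cdot\kappa\ge(\partial_\nu\rho)^2,\tag{4}
$$
$$
|\partial_\nu V|=\big|f\nu+\rho\,(\kappa-\nu\operatorname{tr}S)\big|\le|f|+\sqrt N\,\rho\,|D\nu|,\tag{5}
$$
$$
f^2\le2(\partial_\nu\rho)^2+2N\rho^2|D\nu|^2.\tag{6}
$$

**Step 3: the test field.** For every vector field $X\in W^{1,2}$ with compact support in $U$,
$$
\int\operatorname{tr}(DV\,DX)=\int\operatorname{div}V\,\operatorname{div}X=\int f\operatorname{div}X.\tag{7}
$$
If $|X|\le1$, the right side is at most $|Df|(B_{2r})$. For smooth $X$, these two facts follow from integration by parts and the definition of total variation. They extend to $W^{1,2}$ by mollifying $X$.

Choose $\zeta\in C_c^\infty(B_{2r})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_r$ and $|\nabla\zeta|\le2/r$. For $\varepsilon>0$ put
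$$
h(s)=\min\Big\{1,\frac{(s-\varepsilon)^+}{\delta}\Big\},\qquad X=\zeta^2h(\rho)\,\nu .
$$
Then $|X|\le1$, and $X$ has compact support in $U$ because $\rho$ is continuous. Write $h,h'$ for $h(\rho),h'(\rho)$. By (3)–(5), Young's inequality and $0\le h\le1$,
$$
\begin{aligned}
\operatorname{tr}(DV\,DX)
&=\zeta^2h'\,\partial_\nu V\cdot\nabla\rho+\zeta^2h\operatorname{tr}(DV\,D\nu)+2\zeta h\,\partial_\nu V\cdot\nabla\zeta\\
&\ge\zeta^2\Big[h'(\partial_\nu\rho)^2+a_0h\rho|D\nu|^2\Big]-2\zeta h|\nabla\zeta|\Big(|f|+\sqrt N\rho|D\nu|\Big)\\
&\ge\zeta^2\Big[h'(\partial_\nu\rho)^2+\frac{a_0}2h\rho|D\nu|^2\Big]-2|f||\nabla\zeta|-\frac{2N}{a_0}\rho|\nabla\zeta|^2 .
\end{aligned}
$$
Integrating over $U$ and using (7), we get
$$
\int_{B_r\cap U}\Big[h'(\partial_\nu\rho)^2+\frac{a_0}2h\rho|D\nu|^2\Big]\le|Df|(B_{2r})+\frac4r\int_{B_{2r}}|f|+\frac{8N}{a_0r^2}\int_{B_{2r}}\rho .
$$
The bracket is nonnegative. On $\{0<\rho<\delta\}$ it converges, as $\varepsilon\to0$, to
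$$
\frac1\delta\Big[(\partial_\nu\rho)^2+\frac{a_0}2\rho^2|D\nu|^2\Big]\ge\frac{a_0}{4N}\,\frac{f^2}{\delta},
$$
where the inequality follows from (6). Fatou's lemma completes the proof. ∎

## 3. Balls centred on the free boundary

From now on $u$ and $f$ are as in Theorem 1.

We first derive the usual bounds on $\Delta_Au$. Let $0\le\eta\in C_c^\infty(\Omega)$. Taking $\varphi=\eta$ in (2) gives $\Delta_Au\le f$. Next let $\theta_k=\min\{ku,1\}$. The function $\varphi=-\tau\eta\theta_k$ is admissible for small $\tau>0$, so
$$
\int\theta_k\,(V\cdot\nabla\eta+f\eta)\le-\int\eta\,V\cdot\nabla\theta_k\le0 .
$$
Let $k\to\infty$. Since $V=0$ a.e. on $\{u=0\}$, we find that
$$
f\chi_{\{u>0\}}\le\Delta_Au\le f
$$
as distributions. Hence $\Delta_Au$ is a function, and
$$
|\Delta_Au|\le\Lambda\ \text{ in }\Omega,\qquad\Delta_Au=f\ \text{ in }\{u>0\}.\tag{8}
$$
By Theorem L, $u\in C^1(\Omega)$. Every zero of $u$ is a minimum, so $\{\nabla u\ne0\}\subset\{u>0\}$. Proposition 3 therefore applies to $u$ in every ball $B_{2r}\Subset\Omega$.

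**Lemma 4.** *There are $L,c>0$, depending only on $N,a_0,a_1,\lambda,\Lambda$, such that whenever $x\in\Gamma$ and $B_{2s}(x)\subset\Omega$:*

*(i) $\rho<Ls$ in $B_s(x)$;*

*(ii) if $B_s(x)\subset\omega$, then $|B_s(x)\cap\{\rho>0\}|\ge c\,s^N$.*

*Proof.* Let $m=a^{-1}(s)$ and set
$$
\tilde u(y)=\frac{u(x+sy)}{sm},\qquad\tilde a(t)=\frac{a(mt)}{s},\qquad\tilde f(y)=f(x+sy).
$$
This rescaling replaces $V$ by $V(x+sy)/s$. It preserves (1), (8) and the bounds on $f$, and $\tilde a(1)=1$. We may therefore assume $x=0$, $s=1$ and $a(1)=1$. Integrating (1) then gives $a(t)\le t^{a_0}$ for $t\le1$ and $a(t)\le t^{a_1}$ for $t\ge1$.

Since $u\ge0$ and $u(0)=0$, the two estimates of Theorem L give
$$
\|u\|_{C^{1,\gamma}(\overline B_1)}\le M,\tag{9}
$$
with $\gamma$ and $M\ge1$ depending only on $N,a_0,a_1,\Lambda$. This proves (i) with $L=2M^{a_1}$.

For (ii), choose $y\in B_{1/4}$ with $u(y)>0$. On the closure of $B=B_{1/4}(y)$ define
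$$
w(z)=\int_0^{|z-y|}a^{-1}(\lambda t/N)\,dt .
$$
Then $F(\nabla w)=\lambda(z-y)/N$, so $\Delta_Aw=\lambda$. The maximum of $u-w$ over $\overline B$ is at least $u(y)>0$.

We claim that this maximum is attained on $\partial B$. Otherwise, for some $k>0$, the Lipschitz function $\varphi=(u-w-k)^+$ on $B$ is nonzero and has compact support in $B\cap\{u>0\}$. By (8),
$$
\int_{\{\varphi>0\}}\big(F(\nabla u)-F(\nabla w)\big)\cdot(\nabla u-\nabla w)=\int_B(\lambda-f)\varphi\le0 .
$$
The map $F$ is strictly monotone, being the gradient of the strictly convex function $A(|\xi|)$. Hence $\nabla\varphi=0$ a.e., so $\varphi=0$, a contradiction.

At a maximum point $z\in\partial B$, the outward derivative of $u-w$ is nonnegative. Thus
$$
|\nabla u(z)|\ge a^{-1}\Big(\frac\lambda{4N}\Big)\ge c_0:=\Big(\min\Big\{1,\frac\lambda{4N}\Big\}\Big)^{1/a_0}.
$$
Since $|z|<1/2$, the open ball with centre $z$ and radius $\min\{1/2,(c_0/M)^{1/\gamma}\}$ lies in $B_1$. By (9), $\nabla u$ does not vanish in it. This proves (ii). ∎

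## 4. Proof of Theorem 1

Let $Q=r^{N-1}+|Df|(B_{2r}(x_0))$, and let $C$ denote constants depending only on $N,a_0,a_1,\lambda,\Lambda$. Lemma 4(i) with $s=2r$ gives $\rho<2Lr$ in $B_{2r}(x_0)$. Proposition 3 then yields
$$
\int_{B_r(x_0)\cap\{0<\rho<\delta\}}f^2\le C\,Q\,\delta\qquad\text{for all }\delta>0.\tag{10}
$$

Put $G=\omega\cap B_r(x_0)$. Let $E\subset\Gamma\cap G$ be compact, and let $0<2s<\operatorname{dist}(E,\partial G)$. Choose a maximal family of disjoint balls $B_s(x_1),\dots,B_s(x_n)$ with centres in $E$. By Lemma 4, each of them contains a set of measure at least $cs^N$ on which $0<\rho<Ls$. Since $f\ge\lambda$ in $G$, inequality (10) with $\delta=Ls$ gives
$$
n\,c\,s^N\lambda^2\le C\,Q\,Ls,\qquad\text{so}\qquad n\,s^{N-1}\le C\,Q .
$$
By maximality, the balls $B_{2s}(x_i)$ cover $E$. Letting $s\to0$ gives $\mathcal H^{N-1}(E)\le CQ$. Finally, $\Gamma\cap G$ is an increasing union of compact sets, so $\mathcal H^{N-1}(\Gamma\cap G)\le CQ$. ∎
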